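\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[CLT in total variation for multicolor urns]{Central limit theorems in total variation\\for multicolor urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a $d$-color urn in which the drawn color is reinforced by a random amount. The reinforcements are independent, their laws may change with time, and the first $d_0$ colors have a common mean. Berti, Crimaldi, Pratelli and Rigo proved a stable CLT for the relative proportions of these $d_0$ colors when the reinforcements are bounded and the other colors are dominated. We show that boundedness can be replaced by Lindeberg's condition, that this condition is necessary, and that the conditional laws then converge almost surely \emph{in total variation}. If the squared reinforcements are uniformly integrable, domination can be dropped as well: the other colors only need bounded means. With bounded third moments, and first two moments converging fast enough, the rate in total variation is the inverse square root of the number of relevant draws, which is optimal. We also prove that the limit composition has a density.
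\end{abstract}

\maketitle

\section{The problem}\label{prob}

Start with $a_i>0$ balls of color $i$, for $i=1,\ldots,d$. Write $X_{n,i}=1$ if the $n$-th draw has color $i$, and $X_{n,i}=0$ otherwise. In the first case the urn gains $A_{n,i}\geq0$ balls of that color, so that it holds
\[
N_{n,i}=a_i+\sum_{k=1}^nX_{k,i}A_{k,i}
\]
balls of color $i$ after $n$ draws. Our concern is a group $J=\{1,\ldots,d_0\}$ of colors, $2\le d_0\le d$, whose reinforcements at time $n$ have the same mean $m_n$. Put
\begin{gather*}
S_n=\sum_{i=1}^dN_{n,i},\qquad S_n^*=\sum_{j\in J}N_{n,j},\qquad B_n=\sum_{j\in J}X_{n,j},\qquad T_n=\sum_{k=1}^nB_k,\\
Z_n^*=\Bigl(\frac{N_{n,j}}{S_n^*}\Bigr)_{j\in J},\qquad M_n^*=\Bigl(\frac{\sum_{k=1}^nX_{k,j}}{1+T_n}\Bigr)_{j\in J}.
\end{gather*}
Under mild conditions $Z_n^*$ has an a.s.\ limit $Z=(Z_{(j)})_{j\in J}$. The fluctuations to be described are
\[
C_n=\sqrt{T_n}\,(M_n^*-Z_n^*)\quad\text{and}\quad D_n=\sqrt{T_n}\,(Z_n^*-Z).
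\]

Suppose that $m_n\to m>0$ and that $EA_{n,j}^2$ converges for $j\in J$. Theorem 4 of Berti, Crimaldi, Pratelli and Rigo \cite{BCPR} states that $(C_{n,j},D_{n,j})$ converges stably to a product of Gaussian kernels, under two more assumptions. The $A_{n,i}$ are uniformly bounded, and the colors outside $J$ are \emph{dominated}:
\[
\lambda_0:=\max_{i\notin J}\,\limsup_nEA_{n,i}<m\qquad(\lambda_0:=0\text{ if }d_0=d).
\]
In that case $T_n/n\to1$, so the norming $\sqrt{T_n}$ is equivalent to the norming $\sqrt n$ of \cite{BCPR}.

We ask three questions. What is the exact condition for this CLT? Is domination needed? Does the Gaussian approximation to the conditional law of $Z$ hold uniformly over all Borel sets, and at what rate?

\section{Motivations}\label{mot}

In a clinical trial, one may wish to compare the treatments in $J$ without knowing whether they are the best ones, and the law of the responses may drift. This motivates the first two questions. The third concerns the object used to predict $Z$, namely its conditional law given the data. Weak convergence does not even exclude that this law is singular.

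Here is the closest earlier work. For two colors and bounded i.i.d.\ reinforcements, a.s.\ weak convergence of the conditional law of $D_n$ is due to Crimaldi \cite{C} (equal laws) and to Aletti, May and Secchi \cite{AMS} (equal means). For $d_0=d$ and time-dependent laws, it is obtained in \cite{BCPR2} from bounded moments of order $u>2$. It is remarked there that uniformly integrable squares suffice for stable convergence. Zhang \cite{Z} gives a strong Gaussian approximation and a conditional functional CLT for two colors and i.i.d.\ reinforcements with $2+\eps$ moments. Zhang, Hu, Cheung and Chan \cite{ZHCC} find limit laws for multicolor urns with equal or unequal means, under minimal moment conditions in the i.i.d.\ case, and they also study the nonhomogeneous case. To our knowledge, convergence in total variation has not been established for these urns.

Such convergence forces $Z$ to have a density. The problem of absolute continuity is raised in \cite{AMS}, with reference to Pemantle's time-dependent urn \cite{P}; those two papers exclude atoms in $(0,1)$. For i.i.d.\ reinforcements the urn embeds into independent branching processes, and absolute continuity is known at least in the integer-valued case; see \cite{ZHCC} and the concluding remarks of \cite{Z}. This embedding is lost when the law of the reinforcement depends on $n$.

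Our substitute is a coupling with an auxiliary urn in which the proportions inside $J$ are frozen. It compares $Z-Z_n^*$ with a sum of conditionally independent vectors, and we use it at all dyadic scales. The idea of getting a density by freezing coefficients and balancing the error against smoothing comes from Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR}. Bally and Caramellino \cite{BC} apply a similar balance to convergence in total variation. The decomposition of $C_n$, and the passage from marginal to joint convergence, are taken from \cite{BCPR}.

Section \ref{prel} lists the tools we quote. The results are in Section \ref{res} and their proofs in Section \ref{proofs}, except for two preliminary lemmas proved in the Appendix.

\section{Stable convergence and total variation}\label{prel}

A kernel is a random probability measure. Random vectors $Y_n$ converge \emph{stably} to a kernel $M$ if $E\{I_Hf(Y_n)\}\to E\{I_HM(f)\}$ for every event $H$ and bounded continuous $f$. The following is Lemma 1 of \cite{BCPR}.

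\begin{lem}\label{glue}
Let $(\G_n)$ be a filtration, $Y_n$ be $\G_n$-measurable and $Y_n'$ be $\sigma(\cup_k\G_k)$-measurable. Suppose $Y_n\to M$ stably and $E(f(Y_n')\mid\G_n)\to M'(f)$ in probability for each bounded continuous $f$. Then $(Y_n,Y_n')\to M\times M'$ stably.
\end{lem}

For a signed measure $\mu$, let $\|\mu\|=\sup\{|\mu(f)|:|f|\le1\}$. This norm is lower semicontinuous under weak convergence. We write $\N(x,\Gamma)$ for the Gaussian law with mean $x$ and covariance $\Gamma$, and $\|f\|_3$ for the largest sup norm of $f$ and its derivatives of order at most $3$.

Let $Y_k$ be independent centered vectors with $\sum_kE|Y_k|^2<\infty$, and let $\Gamma$ be the covariance of their sum. Lindeberg's replacement method gives, for any covariance matrix $\Gamma'$,
\begin{multline}\label{swap}
\Bigl|Ef\Bigl(\sum_kY_k\Bigr)-\N(0,\Gamma')(f)\Bigr|\\
\le K\|f\|_3\Bigl\{|\Gamma-\Gamma'|+\sum_kE\bigl(|Y_k|^2(1\wedge|Y_k|)\bigr)+\sum_k(E|Y_k|^2)^{3/2}\Bigr\},
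\end{multline}
where $K$ depends only on the dimension. We also need a converse.

\begin{lem}\label{feller}
For each $n$, let $(Y_{n,k})_k$ be independent centered real variables with $\sup_kEY_{n,k}^2\to0$ and $\sum_kEY_{n,k}^2\to v\in(0,\infty)$. Suppose $\sum_kY_{n,k}$ converges in distribution to a law $\pi$ with variance $v$, and $\int e^{ux^2}\pi(dx)<\infty$ for some $u>0$. Then $\sum_kE(Y_{n,k}^2;|Y_{n,k}|>\eps)\to0$ for all $\eps>0$.
\end{lem}

Indeed, $\pi$ is infinitely divisible by Khinchin's theorem. An infinitely divisible law with such an exponential moment is Gaussian \cite[Theorem 26.1]{S}. So Feller's half of the Lindeberg--Feller theorem applies. See \cite{Ka} for the theorems of Khinchin and Feller.

\section{Main results}\label{res}

Let $\G_n=\sigma(X_{k,i},A_{k,i}:k\le n,\ i\le d)$. The urn scheme is
\begin{equation}\label{urn}
\begin{gathered}
X_{n,i}\in\{0,1\},\quad\sum_{i=1}^dX_{n,i}=1,\quad P(X_{n+1,i}=1\mid\G_n)=Z_{n,i}:=\frac{N_{n,i}}{S_n},\\
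A_{n,i}\ge0,\quad(A_{n,i})_{i\le d}\text{ is independent of }\G_{n-1}\vee\sigma(X_{n,i}:i\le d).
\end{gathered}
\end{equation}
Our standing moment assumptions are
\begin{equation}\label{mom}
\begin{gathered}
EA_{n,j}=m_n\ \text{ and }\ \sup_nEA_{n,j}^2<\infty\ \text{ for }j\in J,\qquad\liminf_nm_n>0,\\
\sup_nEA_{n,i}<\infty\ \text{ for }i\notin J.
\end{gathered}
\end{equation}
Thus the colors outside $J$ may have infinite variance, and their means may oscillate or exceed $m_n$. For the CLT's we add
\begin{equation}\label{lim}
m_n\to m\quad\text{and}\quad q_{n,j}:=EA_{n,j}^2\to q_j\quad\text{for }j\in J.
\end{equation}

\begin{lem}\label{as}
Under \eqref{urn}--\eqref{mom}, a.s., $T_n\to\infty$, $S_n^*\to\infty$ and $Z_n^*\to Z$, where $Z_{(j)}>0$ for all $j\in J$. If \eqref{lim} also holds, then $S_n^*/T_n\to m$ a.s. If moreover $\lambda_0<m$, then $S_n-S_n^*$ and $n-T_n$ are a.s.\ $o(n^\lambda)$ for each $\lambda>\lambda_0/m$.
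\end{lem}

Let $e_1,\ldots,e_{d_0}$ be the canonical basis of $\mathbb R^{d_0}$, and $\HH=\{x\in\mathbb R^{d_0}:\sum_jx_j=0\}$. For a probability vector $z$, define
\begin{gather*}
V(z)=\sum_{j\in J}\frac{q_j}{m^2}\,z_j\,(e_j-z)(e_j-z)^T,\\
U(z)=\sum_{j\in J}\Bigl(\frac{q_j}{m^2}-1\Bigr)z_j\,(e_j-z)(e_j-z)^T.
\end{gather*}
The diagonal entries of $U(Z)$ and $V(Z)$ are the variances $U_j$ and $V_j$ of \cite{BCPR}. Since
\begin{equation}\label{ell}
\sum_{j\in J}z_j\langle v,e_j-z\rangle^2\ge|v|^2\min_jz_j\quad\text{for }v\in\HH,
\end{equation}
$V(Z)$ is a.s.\ positive definite on $\HH$.

\begin{thm}\label{main}
Assume \eqref{urn}--\eqref{lim} and consider the statements
\begin{itemize}
\item[(a)] $\bigl\|P(D_n\in\cdot\mid\G_n)-\N(0,V(Z))\bigr\|\to0$ a.s.;
\item[(b)] $(C_n,D_n)\to\N(0,U(Z))\times\N(0,V(Z))$ stably;
\item[(c)] the law of $D_{n,1}$ converges weakly to the mixture $E\,\N(0,V_{11}(Z))$;
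\item[(L)] $\frac1n\sum_{k=1}^nE(A_{k,j}^2;A_{k,j}>\eps\sqrt n)\to0$ for all $\eps>0$ and $j\in J$.
\end{itemize}
If $\lambda_0<m$, the four statements are equivalent. If $(A_{n,j}^2:n\ge1)$ is uniformly integrable for each $j\in J$, they are all true, whatever the value of $\lambda_0$.
\end{thm}

Theorem \ref{main} contains Theorem 4 of \cite{BCPR}, whose case $d_0=1$ is trivial. The existence of a density requires neither \eqref{lim} nor (L).

\begin{thm}\label{dens}
Under \eqref{urn}--\eqref{mom}, the law of $Z$ is absolutely continuous with respect to the $(d_0-1)$-dimensional Lebesgue measure on the simplex.
\end{thm}

In particular, the limit of the time-dependent urn of \cite{P} has a density whenever its deterministic reinforcements are bounded away from $0$ and $\infty$.

For the rate, we norm by $S_n^*/m$ and evaluate the covariance at $Z_n^*$.

\begin{thm}\label{rate}
Assume \eqref{urn}--\eqref{lim}. Suppose that, for some $0<\alpha\le1$ and all $j\in J$,
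\[
\sup_nEA_{n,j}^{2+\alpha}<\infty\quad\text{and}\quad|m_n-m|+|q_{n,j}-q_j|=O(n^{-\alpha/2}).
\]
Then, whatever the value of $\lambda_0$,
\[
\Bigl\|P\Bigl(\sqrt{S_n^*/m}\,(Z_n^*-Z)\in\cdot\,\Big|\,\G_n\Bigr)-\N(0,V(Z_n^*))\Bigr\|=O(T_n^{-\alpha/2})\quad\text{a.s.}
\]
\end{thm}

Corollary 5 of \cite{BCPR}, on the ordinary proportions, extends as follows.

\begin{cor}
Assume \eqref{urn}--\eqref{lim}, {\rm(L)} and $2\lambda_0<m$. Fix $j\in J$ and let $C_n'=\sqrt n\,(\frac1n\sum_{k\le n}X_{k,j}-Z_{n,j})$ and $D_n'=\sqrt n\,(Z_{n,j}-Z_{(j)})$. Then
\begin{gather*}
(C_n',D_n')\to\N(0,U_{jj}(Z))\times\N(0,V_{jj}(Z))\quad\text{stably},\\
\|P(D_n'\in\cdot\mid\G_n)-\N(0,V_{jj}(Z))\|\to0\quad\text{a.s.}
\end{gather*}
\end{cor}

\begin{proof}
By Lemma \ref{as} with $\lambda=1/2$, the $\G_n$-measurable variables $C_n'-C_{n,j}$ and $D_n'-\sqrt{n/T_n}\,D_{n,j}$ tend to $0$ a.s., and $T_n/n\to1$ a.s. Apply Theorem \ref{main}, noting that $V_{jj}(Z)>0$.
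\end{proof}

\begin{ex}{\bf(The rate for $\alpha=1$ is optimal).}
Take P\'olya's urn: $d=d_0=2$ and $a_j=A_{n,j}=1$. Put $s=n+2$ and $z=Z_{n,1}$. Given $\G_n$, the limit $Z_{(1)}$ is Beta$(sz,s(1-z))$. So the conditional density $f_n$ of $\sqrt s\,(Z_{(1)}-z)$ satisfies, a.s.\ and uniformly in $|y|\le1$,
\[
\log\frac{f_n(y)}{f_n(-y)}=\frac2{\sqrt s}\Bigl\{\frac{y^3}3\Bigl(\frac1{z^2}-\frac1{(1-z)^2}\Bigr)-y\Bigl(\frac1z-\frac1{1-z}\Bigr)\Bigr\}+O(s^{-3/2}).
\]
Also, $f_n$ is eventually bounded below on $[-1,1]$, and $Z_{(1)}\ne1/2$ a.s. Hence the distance from $f_n$ to every symmetric law is eventually at least a positive random multiple of $n^{-1/2}$.
\end{ex}

\begin{ex}{\bf(On condition (L)).}
Let $d=d_0$, and let $A_{n,j}=\sqrt n$ with probability $1/n$ and $A_{n,j}=1$ otherwise. Then \eqref{lim} holds with $m=1$ and $q_j=2$, but (L) fails. So (a), (b) and (c) fail, although $Z$ has a density. Now keep this law only when $n$ is a perfect square, and let $A_{n,j}$ be uniform on $\{0,2\}$ for the other $n$. Then (L) holds, although $(A_{n,j}^2)$ is not uniformly integrable.
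\end{ex}

\begin{rem}
The bounds on the means in \eqref{mom} cannot simply be deleted. If $d=d_0=2$ and $A_{n,j}=3^{-n}$, then $Z_{(1)}$ lives on a Cantor set of measure zero. If $d>d_0$ and $A_{n,d}=2^n$, then with positive probability only color $d$ is ever drawn, and $Z$ has an atom. We do not characterize the CLT when $\lambda_0\ge m$; there, uniform integrability is only shown to be sufficient.
\end{rem}

\section{Proofs of Theorems \ref{main}, \ref{dens} and \ref{rate}}\label{proofs}

Conditions \eqref{urn}--\eqref{mom} are in force. Fix $c>0$ and $n_0\ge1$ such that $m_k\ge c$ for $k>n_0$, and let $\beta$ bound all the moments in \eqref{mom}. The letter $K$ denotes constants, changing from line to line, which depend only on $c,\beta,d,a_1,\ldots,a_d$ and on the parameter $\eta>0$ when it is present. Put $p_k=S_k^*/S_k=E(B_{k+1}\mid\G_k)$.

\begin{lem}\label{sum}
Let $\emptyset\ne\Lambda\subset J$ and $N_{k,\Lambda}=\sum_{j\in\Lambda}N_{k,j}$. For $n\ge n_0$ and $0<u\le1$,
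\[
E\Bigl\{\sum_{k\ge n}\frac1{S_kN_{k,\Lambda}^u}\,\Big|\,\G_n\Bigr\}\le\frac K{u\,N_{n,\Lambda}^u}.
\]
For $\Lambda=J$, the summand equals $p_k/(S_k^*)^{1+u}$.
\end{lem}

The pair $(N_k,T_k)$ is a time-inhomogeneous Markov chain. So conditioning on the past at a finite stopping time amounts to starting the urn at a fixed time $n$ from a fixed state. Up to Proposition \ref{reg}, we consider such an urn, with $n\ge n_0$ and $N_{n,i}\ge a_i$, and write
\[
s=S_n^*,\qquad z=Z_n^*,\qquad\nu=\text{law of }\sqrt s\,(Z-z).
\]
The constants do not depend on $n$ or on the starting state.

The increments of $Z_k^*$ are
\begin{equation}\label{inc}
Z_k^*-Z_{k-1}^*=\frac{\xi_k}{S_k^*}=\frac{\xi_k}{S_{k-1}^*}-R_k,\qquad\xi_k=\sum_{j\in J}X_{k,j}A_{k,j}(e_j-Z_{k-1}^*),
\end{equation}
where $|R_k|\le2\sum_{j\in J}X_{k,j}A_{k,j}^2/(S_{k-1}^*)^2$. As the means in $J$ are equal, $E(\xi_k\mid\G_{k-1})=0$. Also, $E(|\xi_k|^2\mid\G_{k-1})\le2\beta p_{k-1}$. By Lemma \ref{sum} and Doob's inequality,
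\begin{equation}\label{tail}
E\sup_l\Bigl|\sum_{n<k\le l}\frac{\xi_k}{S_{k-1}^*}\Bigr|^2\le\frac Ks\quad\text{and}\quad E\sum_{k>n}|R_k|\le\frac Ks.
\end{equation}
Letting $\rho=\inf\{k\ge n:\min_jZ_{k,j}^*<\eta\}$, we deduce
\begin{equation}\label{exit}
P(\rho<\infty)\le K/s\quad\text{if }\min_jz_j\ge2\eta.
\end{equation}

\subsection*{An auxiliary urn}
A second urn, whose variables carry a tilde, starts from $(\wt N_n,\wt T_n)=(N_n,T_n)$. It also draws colors in proportion to its composition. If a color $i\notin J$ is drawn at time $k$, it gains $A_{k,i}$ balls of color $i$. If any color in $J$ is drawn, it gains $m_kz_j$ balls of color $j$ for \emph{every} $j\in J$. Thus
\[
\wt N_{k,j}=z_j\wt S_k^*\ \ (j\in J),\qquad\wt S_k^*=\wt S_{k-1}^*+m_k\wt B_k.
\]
Since $m_k\ge c$,
\begin{equation}\label{riem}
\sum_{k>l}\frac{\wt B_k}{(\wt S_{k-1}^*)^2}\le\frac K{\wt S_l^*}\quad\text{for }l\ge n.
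\end{equation}
As in the proof of Lemma \ref{as}, $\sum_k1/\wt S_k=\infty$ a.s. Hence $\wt S_k^*\to\infty$ a.s., by the conditional Borel--Cantelli lemma.

Let $\cE=\sigma(\wt B_k:k>n)$. When $\wt B_k=1$, let $\iota_k\in J$ be the color drawn and $A_k'=A_{k,\iota_k}$. Call $(\iota_k,A_k')$ the \emph{mark} at time $k$. Given the past and $\wt B_k=1$, the mark has the law
\[
P(\iota_k=j,\ A_k'\in\cdot)=z_jP(A_{k,j}\in\cdot),
\]
and it has no effect on the evolution of $\wt N$. Therefore, \emph{given $\cE$, the marks are independent and have these laws}. In particular, given $\cE$,
\[
F=\sqrt s\sum_{k>n}\frac{\wt\xi_k}{\wt S_{k-1}^*},\qquad\text{where }\wt\xi_k=\sum_{j\in J}\wt X_{k,j}A_{k,j}(e_j-z),
\]
is a sum of independent centered vectors.

We couple the two urns, with joint filtration $(\F_k)$. Given $\F_{k-1}$, the two draws are maximally coupled, so that
\[
E\bigl(|X_{k,i}-\wt X_{k,i}|\mid\F_{k-1}\bigr)=|Z_{k-1,i}-\wt Z_{k-1,i}|\quad\text{for all }i.
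\]
Both urns then use the same vector $(A_{k,i})_i$, independent of $\F_{k-1}$ and of the two draws. Their distance is measured by
\[
\Delta_k=\frac1{\wt S_k}\sum_{i=1}^d|N_{k,i}-\wt N_{k,i}|+\frac1{\wt S_k^*}\Bigl(\sum_{j\in J}|N_{k,j}-\wt N_{k,j}|+|T_k-\wt T_k|\Bigr).
\]
Both $|S_k/\wt S_k-1|$ and $|S_k^*/\wt S_k^*-1|$ are at most $\Delta_k$. If $\Delta_k\le1/2$, it follows that
\begin{equation}\label{lip}
\begin{gathered}
\sum_{i=1}^d|Z_{k,i}-\wt Z_{k,i}|\le2\Delta_k,\qquad|Z_k^*-z|\le2\Delta_k,\\
\sum_{j\in J}|Z_{k,j}-\wt Z_{k,j}|\le2\,\wt p_k\Delta_k.
\end{gathered}
\end{equation}
The factor $\wt p_k$ in the last bound is what allows draws from $J$ to be rare.

\begin{lem}\label{couple}
There is $\delta\in(0,1/12]$, depending only on $c$ and $\beta$, with the following property. Let $h=\inf\{k\ge n:\wt S_k^*\ge s^{1+\delta}\}$. For some $(\F_k)$-stopping time $\sigma$,
\[
P(\sigma\le h)\le Ks^{-1/12}\quad\text{and}\quad\Delta_k\le\tfrac12\wedge3s^{-1/6}\ \text{ for }n\le k<\sigma.
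\]
\end{lem}

\begin{proof}
We may assume $s$ large, since otherwise $\sigma=n$ works. Define
\begin{gather*}
Q_{k,j}=\sum_{l=n+1}^k(\wt X_{l,j}A_{l,j}-\wt B_lm_lz_j)\ \ (j\in J),\qquad Q_k=\sum_{j\in J}|Q_{k,j}|,\\
Y_k=\sum_{l=n+1}^k\Bigl\{\sum_{i=1}^d\frac{|X_{l,i}-\wt X_{l,i}|A_{l,i}}{\wt S_{l-1}}+\sum_{j\in J}\frac{|X_{l,j}-\wt X_{l,j}|(1+A_{l,j})}{\wt S_{l-1}^*}\Bigr\}.
\end{gather*}
The difference $N_{k,i}-\wt N_{k,i}$ equals $\sum_{l=n+1}^k(X_{l,i}-\wt X_{l,i})A_{l,i}$, plus $Q_{k,i}$ if $i\in J$. Since $\wt S_k$ and $\wt S_k^*$ are nondecreasing, $\Delta_k\le Y_k+2Q_k/s$. Let
\[
\sigma=\inf\{k\ge n:Q_k>s^{2/3}\text{ or }Y_k>s^{-1/6}\}.
\]
Then $\Delta_k\le Y_k+2s^{-1/3}\le3s^{-1/6}$ for $k<\sigma$.

Each $Q_{k,j}$ is a martingale, and $EQ_{h,j}^2\le KE\sum_{n<k\le h}\wt B_k\le Ks^{1+\delta}$. By Doob's inequality,
\[
P\bigl(\max_{k\le h}Q_k>s^{2/3}\bigr)\le Ks^{\delta-1/3}\le Ks^{-1/4}.
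\]

Next, let $K_1=4(1+\beta)$ and $\kappa=2K_1/c\ge1$. On $\{k<\sigma\}$, \eqref{lip} gives
\[
E(Y_{k+1}-Y_k\mid\F_k)\le K_1(Y_k+2s^{-1/3})/\wt S_k.
\]
Since $(1+x)^{-\kappa}\le1-\kappa x/2$ for $0\le x\le1/\kappa$,
\[
E\bigl\{(\wt S_k^*/\wt S_{k+1}^*)^\kappa\mid\F_k\bigr\}\le1-\wt p_k\frac{\kappa c}{2\wt S_k^*}=1-\frac{K_1}{\wt S_k}.
\]
Put $G_k=(Y_k+2s^{-1/3})(s/\wt S_k^*)^\kappa$. Then
\[
G_{k+1}\le G_k(\wt S_k^*/\wt S_{k+1}^*)^\kappa+(Y_{k+1}-Y_k)(s/\wt S_k^*)^\kappa,
\]
so $G_{k\wedge\sigma}$ is a nonnegative supermartingale starting from $2s^{-1/3}$. As $\wt S_h^*\le2s^{1+\delta}$, the maximal inequality yields
\[
P(\sigma\le h,\ Y_\sigma>s^{-1/6})\le2s^{-1/3}s^{1/6}(2s^\delta)^\kappa.
\]
It remains to take $\delta=1/(12\kappa)$.
\end{proof}

From here on, $\theta=\delta/2$.

\begin{lem}\label{approx}
$E\bigl\{1\wedge|\sqrt s\,(Z-z)-F|\bigr\}\le Ks^{-\theta}$.
\end{lem}

\begin{proof}
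The martingale difference $\xi_k/S_{k-1}^*-\wt\xi_k/\wt S_{k-1}^*$ equals
\[
\sum_{j\in J}(X_{k,j}-\wt X_{k,j})A_{k,j}\frac{e_j-Z_{k-1}^*}{S_{k-1}^*}+\sum_{j\in J}\wt X_{k,j}A_{k,j}\Bigl(\frac{e_j-Z_{k-1}^*}{S_{k-1}^*}-\frac{e_j-z}{\wt S_{k-1}^*}\Bigr).
\]
By \eqref{lip}, on $\{k\le\sigma\}$ its conditional second moment is at most $Ks^{-1/6}\,\wt p_{k-1}/(\wt S_{k-1}^*)^2$. Hence, by \eqref{riem},
\[
s\,E\Bigl|\sum_{n<k\le\sigma\wedge h}\Bigl(\frac{\xi_k}{S_{k-1}^*}-\frac{\wt\xi_k}{\wt S_{k-1}^*}\Bigr)\Bigr|^2\le Ks^{-1/6}.
\]
On $\{\sigma>h\}$, both $S_h^*$ and $\wt S_h^*$ are at least $s^{1+\delta}/2$. On this event, \eqref{tail} and \eqref{riem}, applied at time $h$, give
\[
s\,E\Bigl\{\Bigl|\sum_{k>h}\frac{\xi_k}{S_{k-1}^*}\Bigr|^2+\Bigl|\sum_{k>h}\frac{\wt\xi_k}{\wt S_{k-1}^*}\Bigr|^2\,\Big|\,\F_h\Bigr\}\le Ks^{-\delta}.
\]
Finally, $\sqrt s\,E\sum_{k>n}|R_k|\le Ks^{-1/2}$ and $P(\sigma\le h)\le Ks^{-1/12}$. Now sum \eqref{inc} over $k>n$.
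\end{proof}

\subsection*{Smoothing}
Let $\gamma_r$ be the centered Gaussian law on $\HH$ whose covariance is $r^2$ times the identity.

\begin{lem}\label{one}
If $\min_jz_j\ge\eta$ and $0<r'\le r$, then
\[
\|\nu*\gamma_r-\nu*\gamma_{r'}\|\le K\bigl(r+s^{-\theta}(r')^{-3}\bigr).
\]
\end{lem}

\begin{proof}
We may assume $r\le1\le s$. Take a Borel function $\varphi$ on $\HH$ with $|\varphi|\le1$, and let $f=\varphi*\gamma_r-\varphi*\gamma_{r'}$. Then $|f|\le2$ and $\|f\|_3\le K(r')^{-3}$. By Lemma \ref{approx}, $|\nu(f)-Ef(F)|\le Ks^{-\theta}(r')^{-3}$. To bound $Ef(F)$, we argue conditionally on $\cE$.

Let $\Lambda$ consist of the first $\lceil s\rceil$ times $k>n$ with $\wt B_k=1$. For $k\in\Lambda$ we have $s\le\wt S_{k-1}^*\le Ks$. Moreover, for $L>\beta/c$,
\begin{gather*}
P(A_k'>L)\le\beta/L,\qquad|E(\wt\xi_k;A_k'\le L)|\le2\beta/L,\\
E(A_{k,j}^2;A_{k,j}\le L)\ge(c-\beta/L)^2\quad(j\in J).
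\end{gather*}
By \eqref{ell}, we can fix $L\ge4\beta$, depending only on $c,\beta,\eta$, such that the covariance of $\wt\xi_k$ given $A_k'\le L$ is at least $\eta c^2/2$ times the identity of $\HH$. Let $\Lambda'=\{k\in\Lambda:A_k'\le L\}$. By Chebyshev's inequality, $P(\text{card}\,\Lambda'<s/2)\le K/s$.

Condition further on $\Lambda'$ and on all marks at times outside $\Lambda'$, and suppose $\text{card}\,\Lambda'\ge s/2$. Then $F$ is a constant plus a sum of at most $\lceil s\rceil$ independent centered vectors, each bounded by $K/\sqrt s$. Its covariance is at least $1/K$ times the identity. Let $\Phi$ be the Gaussian law with the same mean and covariance. By \eqref{swap}, the conditional mean of $f(F)$ is within $Ks^{-1/2}(r')^{-3}$ of $\Phi(f)$. The gradient of the density of $\Phi$ has $L^1$ norm at most $K$, so
\[
|\Phi(f)|\le\|\Phi*\gamma_r-\Phi\|+\|\Phi*\gamma_{r'}-\Phi\|\le Kr.\qedhere
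\]
\end{proof}

Lemma \ref{one} is useless as $r'\to0$. To reach the small scales, we apply it at later and later times.

\begin{prop}\label{reg}
If $\min_jz_j\ge2\eta$ and $r\ge s^{-\theta/4}$, then $\|\nu-\nu*\gamma_r\|\le Kr$.
\end{prop}

\begin{proof}
We may assume $s\ge1$. For $i\ge0$, let
\begin{gather*}
x_i=2^is,\qquad r_i=x_i^{-1/2-\theta/4},\qquad\sigma_i=\inf\{k\ge n:S_k^*\ge x_i\},\\
\mu_i=P(Z\in\cdot\,,\ \rho>\sigma_i).
\end{gather*}
Thus $\mu_0$ is the law of $Z$. If $S_{\sigma_i}^*>2x_i$, some color in $J$ received more than $x_i$ balls at a time when $S^*$ was below $x_i$. By Lemma \ref{sum} with $u=1/2$,
\[
P(S_{\sigma_i}^*>2x_i)\le\frac\beta{x_i^2}\,E\sum_{k\ge n}p_kI_{\{S_k^*<x_i\}}\le\frac\beta{\sqrt{x_i}}\,E\sum_{k\ge n}\frac{p_k}{(S_k^*)^{3/2}}\le\frac K{\sqrt{x_i}}.
\]
On $\{\rho>\sigma_i,\ S_{\sigma_i}^*\le2x_i\}$, apply Lemma \ref{one} to the urn started at $\sigma_i$, with the scales $r_i\sqrt{S_{\sigma_i}^*}$ and $r_{i+1}\sqrt{S_{\sigma_i}^*}$. Both are within a factor $2$ of $x_i^{-\theta/4}$. Undoing the rescaling and averaging, we get $\|\mu_i*\gamma_{r_i}-\mu_i*\gamma_{r_{i+1}}\|\le Kx_i^{-\theta/4}$. Hence
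\[
\|\mu_i*\gamma_{r_i}-\mu_{i+1}*\gamma_{r_{i+1}}\|\le Kx_i^{-\theta/4}+P(\sigma_i<\rho\le\sigma_{i+1}).
\]
As $i\to\infty$, $\mu_i*\gamma_{r_i}$ converges weakly to $P(Z\in\cdot\,,\rho=\infty)$. Summing over $i$ and using \eqref{exit},
\[
\|\mu_0*\gamma_{r_0}-\mu_0\|\le Ks^{-\theta/4}+2P(\rho<\infty)\le Ks^{-\theta/4}.
\]
After rescaling, this is the assertion for $r=s^{-\theta/4}$. For larger $r$, combine it with Lemma \ref{one} for $r'=s^{-\theta/4}$.
\end{proof}

We now return to the urn started at time $0$.

\begin{proof}[{\bf Proof of Theorem \ref{dens}}]
Let $B$ be a Lebesgue-null Borel subset of the simplex. By Proposition \ref{reg}, for $n\ge n_0$,
\[
P(Z\in B\mid\G_n)\le K(S_n^*)^{-\theta/4}\quad\text{on }\{\min_jZ_{n,j}^*\ge2\eta\}.
\]
Since $\eta$ is arbitrary, Lemma \ref{as} gives $P(Z\in B\mid\G_n)\to0$ a.s. Taking expectations, $P(Z\in B)=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
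Each of (a) and (b) implies (c), and uniform integrability implies (L). In steps (i) and (ii), we assume either uniform integrability, or else (L) and $\lambda_0<m$. Define
\[
\psi_k(x)=\sum_{j\in J}E\bigl\{A_{k,j}^2\,(1\wedge A_{k,j}/\sqrt x)\bigr\}\le d_0\beta.
\]
In the first case, $\sup_k\psi_k(x)\to0$ as $x\to\infty$. In the second,
\begin{equation}\label{psi}
\frac1n\sum_{k\le Ln}\psi_k(\eps n)\to0\quad\text{for all }\eps,L>0.
\end{equation}

\medskip
{\bf(i) Statement (a) holds.}
Fix a path on which the conclusions of Lemma \ref{as} hold. Let $\nu_n$ and $F_n$ be $\nu$ and $F$ for the urn started from the state of this path at time $n$; again $s=S_n^*$ and $z=Z_n^*$. Comparison with $s\int_s^\infty x^{-2}dx$ shows that $s\sum_{k>n}m_k\wt B_k/(\wt S_{k-1}^*)^2=1+O(1/s)$. So, uniformly in $(\wt B_k)$,
\begin{equation}\label{cov}
\begin{aligned}
\text{Cov}(F_n\mid\cE)&=s\sum_{k>n}\frac{\wt B_k}{(\wt S_{k-1}^*)^2}\sum_{j\in J}q_{k,j}z_j(e_j-z)(e_j-z)^T\\
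&=mV(z)+o(1).
\end{aligned}
\end{equation}
Let $\Phi=\N(0,mV(Z))$, with $Z$ evaluated on the fixed path. By \eqref{swap} and \eqref{riem},
\begin{equation}\label{err}
|Ef(F_n)-\Phi(f)|\le K\|f\|_3\Bigl\{o(1)+s\,E\sum_{k>n}\frac{\wt B_k\psi_k(s)}{(\wt S_{k-1}^*)^2}\Bigr\}.
\end{equation}
Under uniform integrability, the last term is at most $K\sup_k\psi_k(s)\to0$.

If $\lambda_0<m$, then $s\sim mn$ and $S_n-s=o(n)$. Moreover,
\[
E(\wt S_{k+1}-\wt S_{k+1}^*)\le(1+\beta/s)\,E(\wt S_k-\wt S_k^*).
\]
Therefore, for each integer $L\ge2$ and without using (L),
\begin{equation}\label{most}
\max_{n<k\le Ln}P(\wt B_k=0)\le\frac{S_n-s}s\,e^{\beta Ln/s}\to0.
\end{equation}
It follows that $\wt S_{Ln}^*/s\to L$ in probability. By \eqref{riem}, the last term in \eqref{err} is at most
\[
\frac1s\sum_{k\le Ln}\psi_k(s)+KE\bigl(s/\wt S_{Ln}^*\bigr),
\]
which tends to $K/L$ by \eqref{psi}. Here $L$ is arbitrary.

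In both cases, then, the law of $F_n$ converges weakly to $\Phi$. So does $\nu_n$, by Lemma \ref{approx}. For fixed $r>0$, Scheff\'e's lemma gives $\|\nu_n*\gamma_r-\Phi*\gamma_r\|\to0$. By Proposition \ref{reg} with $\eta=\frac13\min_jZ_{(j)}$,
\[
\limsup_n\|\nu_n-\Phi\|\le Kr+\|\Phi*\gamma_r-\Phi\|.
\]
Letting $r\to0$ yields $\|\nu_n-\Phi\|\to0$. The conditional law of $D_n$ is the image of $\nu_n$ under $x\mapsto-\sqrt{T_n/S_n^*}\,x$, and $T_n/S_n^*\to1/m$. This proves (a).

\medskip
{\bf(ii) Statement (b) holds.}
By (a) and Lemma \ref{glue}, we need only show that $C_n\to\N(0,U(Z))$ stably. Put $w_k=(T_k+1)/S_k^*$, so that $w_k\to1/m$ a.s., and define the martingale differences
\[
\zeta_k=\sum_{j\in J}X_{k,j}(1-w_{k-1}A_{k,j})(e_j-Z_{k-1}^*).
\]
Summation by parts and \eqref{inc} give
\[
(1+T_n)(M_n^*-Z_n^*)=-Z_n^*+\sum_{k=1}^n(\zeta_k+T_kR_k).
\]
By Lemma \ref{sum} with $u=1/2$, $\sum_k\sqrt{T_k}\,|R_k|<\infty$ a.s. By Kronecker's lemma, $\sum_{k\le n}T_kR_k=o(\sqrt{T_n})$ a.s. So $C_n$ may be replaced by
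\[
W_n=T_n^{-1/2}\sum_{k\le n}\zeta_k.
\]

Without domination, $T_n$ need not grow at a deterministic rate. We therefore localize it. Fix $b>1$ with $b^3<1+\delta$. By Lemma \ref{sum} with $u=b-1$, the series $\sum_kE(|\zeta_k|^2\mid\G_{k-1})/(S_{k-1}^*)^b$ converges a.s. Hence
\begin{equation}\label{crude}
\sum_{k\le n}\zeta_k=o(T_n^{b/2})\quad\text{a.s.}
\end{equation}
For $i\ge0$, let $y_i=\exp(b^i)$, $\tau_i=\inf\{k:T_k\ge y_i\}$ and
\[
\chi_i(x)=\bigl(1-|\log_b\log x-i-2|\bigr)^+\quad\text{for }x>1,
\]
with $\chi_i(x)=0$ for $x\le1$. The function $\chi_i$ vanishes outside $(y_{i+1},y_{i+3})$ and is $K$-Lipschitz in $\log x$. For each $i_0$, we have $\sum_{i\ge i_0}\chi_i(x)\le1$, with equality for large $x$.

Fix $f$ with $\|f\|_3\le1$, an event $H\in\G_l$, and $0<\eps<1\wedge\frac1{2m}$. Set $g(x)=\N(0,U(x))(f)$, $\Omega_i=\{|w_{\tau_i}-1/m|\le\eps\}$ and
\[
W_{i,n}=T_n^{-1/2}\sum_{\tau_i<k\le n}\zeta_k,\qquad\Theta_{i,n}=\chi_i(T_n)\bigl\{f(W_{i,n})-g(Z_{\tau_i}^*)\bigr\}.
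\]
If $\chi_i(T_n)>0$, then $T_n>y_i^b$. Thus, by \eqref{crude} and Lemma \ref{as}, for every $i_0$,
\begin{equation}\label{part}
f(W_n)-g(Z)-\sum_{i\ge i_0}I_{\Omega_i}\Theta_{i,n}\to0\quad\text{a.s.\ and boundedly.}
\end{equation}
Let $\ell_n(x)=\min\{\sup_k\psi_k(x),\,x^{-1}\sum_{k\le n}\psi_k(x)\}$. This is bounded and nonincreasing in $x$, and $\ell_n(T_n/2)\to0$ a.s.\ under either of our assumptions.

\smallskip
\emph{Claim.} If $i_0$ is large enough, then for all $i\ge i_0$ and all $n$, on $\Omega_i$,
\[
|E(\Theta_{i,n}\mid\G_{\tau_i})|\le Ky_i^{-1/24}+KE\bigl\{\chi_i(T_n)\bigl(\eps+\ell_n(T_n/2)\bigr)\mid\G_{\tau_i}\bigr\}.
\]

If $\tau_i\ge n$, then $\Theta_{i,n}=0$. Otherwise, condition on $\G_{\tau_i}$ and start the coupled urns at time $\tau_i$. Now $z=Z_{\tau_i}^*$, and $s=S_{\tau_i}^*$ lies between $y_i/K$ and $Ky_i$. For $i_0$ large and $k>\tau_i$, the numbers $m_k$, $1/m_k$ and $q_{k,j}$ are within $\eps$ of their limits. The ratio $\wt w_k=(\wt T_k+1)/\wt S_k^*$ is a weighted average of $w_{\tau_i}$ and of numbers $1/m_t$ with $t>\tau_i$. Hence $|\wt w_k-1/m|\le\eps$, and Lemma \ref{couple} gives
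\begin{equation}\label{close}
|T_k/\wt T_k-1|+|w_k-\wt w_k|\le Ks^{-1/6}\quad\text{for }\tau_i\le k<\sigma.
\end{equation}
Define
\begin{gather*}
\wt\zeta_k=\sum_{j\in J}\wt X_{k,j}(1-\wt w_{k-1}A_{k,j})(e_j-z),\qquad\wt W=\wt T_n^{-1/2}\sum_{\tau_i<k\le n}\wt\zeta_k,\\
\wt\Theta=\chi_i(\wt T_n)\{f(\wt W)-g(z)\}.
\end{gather*}
Given $\cE$, the $\wt\zeta_k$ are independent and centered. Those with $\wt B_k=1$ have covariance within $K\eps$ of $U(z)$ and satisfy $|\wt\zeta_k|\le K(1+A_k')$. In particular, $E|\wt W|^2\le K$. If $\chi_i(\wt T_n)>0$ and $i_0$ is large, both $T_{\tau_i}/\wt T_n$ and $\wt T_n^{-1/2}$ are at most $\eps$. Since $\wt T_n$ is $\cE$-measurable, \eqref{swap} yields
\begin{equation}\label{froz}
|E\wt\Theta|\le KE\bigl\{\chi_i(\wt T_n)\bigl(\eps+\ell_n(\wt T_n)\bigr)\bigr\}.
\end{equation}

We transfer this bound to the true urn. By \eqref{lip} and \eqref{close}, on $\{k\le\sigma\}$ we have $E(|\zeta_k-\wt\zeta_k|^2\mid\F_{k-1})\le Ks^{-1/6}\wt p_{k-1}$. Hence the sum $\Xi=\sum_{\tau_i<k\le n\wedge\sigma\wedge h}(\zeta_k-\wt\zeta_k)$ satisfies
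\[
E|\Xi|^2\le Ks^{1+\delta-1/6}\le Ks^{11/12}.
\]
Suppose $\sigma>h$. If $n>h$, both $T_n$ and $\wt T_n$ are at least $s^{1+\delta}/K$. This exceeds $y_{i+3}=y_i^{b^3}$ for large $i_0$, so $\chi_i(T_n)=\chi_i(\wt T_n)=0$. If $n\le h$, then \eqref{close} gives $\wt T_n\ge T_n/2$ and
\[
|\chi_i(T_n)-\chi_i(\wt T_n)|\le Ks^{-1/6},\qquad|W_{i,n}-\wt W|\le Ks^{-1/2}|\Xi|+Ks^{-1/6}|\wt W|.
\]
Since $P(\sigma\le h)\le Ks^{-1/12}$, we obtain $E|\Theta_{i,n}-\wt\Theta|\le Ks^{-1/24}$. For the same reasons, the right side of \eqref{froz} is at most $KE\{\chi_i(T_n)(\eps+\ell_n(T_n/2))\}+Ks^{-1/12}$. The Claim follows.

\smallskip
For $i_0$ large, $H\cap\Omega_i\in\G_{\tau_i}$ for all $i\ge i_0$. By \eqref{part} and the Claim,
\[
\limsup_n\bigl|E\{I_H(f(W_n)-g(Z))\}\bigr|\le K\eps+K\sum_{i\ge i_0}y_i^{-1/24}.
\]
Let $i_0\to\infty$ and then $\eps\to0$. Since $W_n$ and $Z$ are $\sigma(\cup_l\G_l)$-measurable, the convergence extends from $H\in\cup_l\G_l$ to all events. The functions $f$ considered determine weak convergence, so (b) holds.

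\medskip
{\bf(iii) If $\lambda_0<m$, then (c) implies (L).}
Start the auxiliary urn from the random state at time $n$. Let $F_{n,1}$ be the first coordinate of $F$, and let $\cE_n$ denote the starting state together with the sequence $(\wt B_k)_{k>n}$. By (c) and Lemmas \ref{as} and \ref{approx}, $F_{n,1}$ converges in distribution to $\pi=E\,\N(0,mV_{11}(Z))$. By \eqref{riem}, \eqref{cov} and bounded convergence, $EF_{n,1}^2\to\int x^2\pi(dx)$.

As $V_{11}$ is bounded, $\int(1+x^2)e^{ux^2}\pi(dx)<\infty$ for some $u>0$. Put $\varphi_L(x)=(1+x^2)(L\wedge e^{ux^2})$. Convergence in law together with convergence of second moments gives $E\varphi_L(F_{n,1})\to\pi(\varphi_L)$ for each $L$. So, if $L_n\to\infty$ slowly enough,
\[
\sup_nE\varphi_{L_n}(F_{n,1})<\infty.
\]
By Lemma \ref{as} and \eqref{most}, there are $\eta>0$ and $\eps_n\to0$ such that, for large $n$, with probability at least $1/2$,
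\begin{equation}\label{good}
\min_jZ_{n,j}^*\ge\eta,\qquad\frac{mn}2\le S_n^*\le2mn,\qquad\sum_{n<k\le2n}(1-\wt B_k)\le\eps_nn.
\end{equation}
By Markov's inequality, we can pick for each large $n$ a value of $\cE_n$ satisfying \eqref{good} in such a way that the corresponding conditional laws $\pi_n$ of $F_{n,1}$ obey $\sup_n\pi_n(\varphi_{L_n})<\infty$.

Each $\pi_n$ is the law of a sum of independent centered variables $Y_{n,k}$ with $\sup_kEY_{n,k}^2\le K/n$. By \eqref{cov}, the variance of $\pi_n$ stays bounded away from $0$ and $\infty$. The bound on $\pi_n(\varphi_{L_n})$ makes $x^2$ uniformly integrable under $(\pi_n)$, and it makes $e^{ux^2}$ integrable under every weak limit point. Lemma \ref{feller}, applied along convergent subsequences, gives
\[
\sum_kE(Y_{n,k}^2;|Y_{n,k}|>\eps)\to0\quad\text{for all }\eps>0.
\]

For every $j\in J$, we have $z_j\ge\eta$, and the first coordinate of $e_j-z$ has modulus at least $\eta$. So $|Y_{n,k}|\ge A_k'/(K\sqrt n)$ whenever $n<k\le2n$ and $\wt B_k=1$. At most $\eps_nn$ of the indices $n<k\le2n$ have $\wt B_k=0$, and $q_{k,j}\le\beta$. Hence
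\[
\frac1n\sum_{n<k\le2n}E(A_{k,j}^2;A_{k,j}>\eps\sqrt n)\to0\quad\text{for all }\eps>0,\ j\in J.
\]
Summing over dyadic blocks yields (L).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{rate}}]
Here $K$ may also depend on $\alpha$ and on the bounds assumed in the theorem. We show that the random measures
\[
\Psi_k=\N\bigl(Z_k^*,\,mV(Z_k^*)/S_k^*\bigr)
\]
form a martingale up to errors that are summable in total variation.

Let $\phi(x,\Gamma)\in L^1(\HH)$ be the density of $\N(x,\Gamma)$, for $x\in\HH$ and $\Gamma$ positive definite on $\HH$. As an $L^1$-valued map, $\phi$ is smooth. Its derivatives of each order are bounded when $\Gamma$ ranges in a compact set. It satisfies the heat equation
\begin{equation}\label{heat}
\partial_\Gamma\phi\,[vv^T]=\tfrac12\,\partial_x^2\phi\,[v,v],\qquad v\in\HH.
\end{equation}

Fix a time $k$ and a state with $s=S_k^*$ large and $z=Z_k^*$, $\min_jz_j\ge\eta$. The map $y\mapsto\sqrt s\,(y-z)$ sends $\Psi_k$ to $\phi(0,\Gamma)$, where $\Gamma=mV(z)$. Suppose color $j\in J$ is drawn next and receives $A$ balls. Put $v=A(e_j-z)$. The same map sends $\Psi_{k+1}$ to $\phi(x,\Gamma')$, where
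\[
x=\frac{\sqrt s\,v}{s+A},\qquad\Gamma'=\frac s{s+A}\,mV\Bigl(z+\frac v{s+A}\Bigr).
\]
If $A\le\sqrt s$, then
\[
x=\frac v{\sqrt s}+O(A^2s^{-3/2}),\qquad\Gamma'-\Gamma=\frac{mV'(z)[v]-A\Gamma}s+O(A^2s^{-2}).
\]
With derivatives taken at $(0,\Gamma)$, Taylor's formula and \eqref{heat} give
\begin{equation}\label{tay}
\phi(x,\Gamma')-\phi(0,\Gamma)=\frac{\partial_x\phi\,[v]}{\sqrt s}+\frac1s\,\partial_\Gamma\phi\,\bigl[vv^T-A\Gamma+mV'(z)[v]\bigr]+\mathcal R,
\end{equation}
where $\|\mathcal R\|\le K(A^2+A^3)s^{-3/2}$. If $A>\sqrt s$, define $\mathcal R$ by \eqref{tay}. Every other term then has norm at most $KA^2/s$. In both cases,
\[
\|\mathcal R\|\le K(1+A^{2+\alpha})\,s^{-1-\alpha/2}.
\]

Given $\G_k$ and $B_{k+1}=1$, we have $Ev=0$ and
\[
E(vv^T-A\Gamma)=\sum_{j\in J}\Bigl(q_{k+1,j}-\frac{m_{k+1}}m\,q_j\Bigr)z_j(e_j-z)(e_j-z)^T=O(k^{-\alpha/2}).
\]
If $B_{k+1}=0$, then $\Psi_{k+1}=\Psi_k$. Since $k^{-\alpha/2}s^{-1}\le k^{-1-\alpha/2}+s^{-1-\alpha/2}$, we conclude that
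\[
\|E(\Psi_{k+1}\mid\G_k)-\Psi_k\|\le K\bigl\{p_k(S_k^*)^{-1-\alpha/2}+k^{-1-\alpha/2}\bigr\}.
\]

Now start the urn at a time $n\ge n_0$ with $S_n^*$ large and $\min_jZ_{n,j}^*\ge2\eta$. Summing up to the exit time $\rho$ and using Lemma \ref{sum} with $u=\alpha/2$,
\[
\|E\Psi_{l\wedge\rho}-\Psi_n\|\le K\bigl\{(S_n^*)^{-\alpha/2}+n^{-\alpha/2}\bigr\}\quad\text{for all }l\ge n.
\]
As $l\to\infty$, $E\Psi_{l\wedge\rho}$ converges weakly to $P(Z\in\cdot\,,\rho=\infty)+E(\Psi_\rho;\rho<\infty)$. By \eqref{exit}, this measure is within $K/S_n^*$ of the law of $Z$. For the original urn, therefore,
\[
\|P(Z\in\cdot\mid\G_n)-\Psi_n\|\le K\bigl\{(S_n^*)^{-\alpha/2}+n^{-\alpha/2}\bigr\}\quad\text{on }\{\min_jZ_{n,j}^*\ge2\eta\}.
\]
Since $T_n\le n$ and $\eta$ is arbitrary, Lemma \ref{as} completes the proof.
\end{proof}

\vspace{0.2cm}
\begin{center}{\bf APPENDIX}\end{center}
\vspace{0.1cm}

\begin{proof}[{\bf Proof of Lemma \ref{sum}}]
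Fix $k\ge n_0$. For $A=A_{k+1,j}$, $j\in\Lambda$, and $x\ge\min_ia_i$, the Cauchy--Schwarz inequality gives
\[
E\frac A{x+A}\ge\frac{(EA)^2}{E\{A(x+A)\}}\ge\frac{c^2}{\beta(x+1)}\ge\frac1{Kx}.
\]
Take $x=N_{k,\Lambda}$. Since $1-(1-t)^u\ge ut$ for $0\le t\le1$,
\[
E\bigl(N_{k,\Lambda}^{-u}-N_{k+1,\Lambda}^{-u}\mid\G_k\bigr)\ge\frac u{Kx^{1+u}}\sum_{j\in\Lambda}Z_{k,j}=\frac u{KS_kN_{k,\Lambda}^u}.
\]
Sum over $k\ge n$ and condition on $\G_n$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{as}}]
Since $ES_n\le Kn$, Fatou's lemma gives $\liminf_nS_n/n<\infty$ a.s. As $\sum_{n/2<k\le n}1/S_k\ge n/(2S_n)$, it follows that $\sum_k1/S_k=\infty$ a.s. On the other hand, $E\sum_k1/(S_kN_{k,j})<\infty$ for $j\in J$, by Lemma \ref{sum}. Hence $N_{n,j}\to\infty$ a.s., and so $S_n^*\to\infty$ and $T_n\to\infty$ a.s.

As in the Appendix of \cite{BCPR}, we pass to logarithms. Fix $j\in J$. Given $\G_k$, the increment $\log N_{k+1,j}-\log N_{k,j}$ has mean within $\beta/(S_kN_{k,j})$ of $m_{k+1}/S_k$. Its second moment is at most $\beta/(S_kN_{k,j})$. Therefore,
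\begin{equation}\label{log}
\log N_{n,j}-\sum_{k<n}\frac{m_{k+1}}{S_k}\quad\text{converges a.s.\ to a finite limit.}
\end{equation}
The sum does not depend on $j$. So each ratio $N_{n,j}/N_{n,1}$ has a limit in $(0,\infty)$, and $Z_n^*\to Z$ with $\min_jZ_{(j)}>0$ a.s.

The martingale $\sum_{k\le n}\sum_{j\in J}X_{k,j}(A_{k,j}-m_k)/(T_{k-1}+1)$ has second moment at most $\beta\sum_{t\ge1}t^{-2}$. By Kronecker's lemma, $S_n^*-\sum_{k\le n}m_kB_k=o(T_n)$ a.s. Under \eqref{lim}, this gives $S_n^*/T_n\to m$ a.s.

Finally, suppose $\lambda_0/m<\lambda'<\lambda<1$ and let $i\notin J$. The process $N_{n,i}\prod_{k<n}(1+EA_{k+1,i}/S_k)^{-1}$ is a positive martingale, hence a.s.\ bounded. Eventually $EA_{k,i}\le\lambda'm_k$, so \eqref{log} yields
\[
N_{n,i}=O(N_{n,1}^{\lambda'})=O(n^{\lambda'})\quad\text{a.s.}
\]
Thus $S_n-S_n^*=o(n^\lambda)$ and $p_n\to1$ a.s. By the strong law for bounded martingale differences, $T_n/n\to1$. Hence $S_n\sim mn$ and $1-p_n=O(n^{\lambda'-1})$ a.s. The series $\sum_k(1-B_k)k^{-\lambda}$ then converges a.s., because its compensator does. Kronecker's lemma gives $n-T_n=o(n^\lambda)$ a.s.
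\end{proof}

\end{document}
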